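\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bits}{\{-1,1\}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\HH}{\mathsf H}
\newcommand{\I}{\mathsf I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\symdiff}{\mathbin{\triangle}}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\Wide}{Wide}
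\DeclareMathOperator{\Piv}{Piv}
\setlist{itemsep=3pt,topsep=5pt}
\title{Fourier entropy of polynomial threshold functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove the Fourier entropy--influence conjecture for polynomial threshold functions of every fixed degree. The sign of a real polynomial of degree $d$ has Fourier entropy at most $Cd$ times its total influence, where $C$ is an absolute constant. For an arbitrary Boolean combination of $k$ such signs the factor is $C(d+\ln k)$. The proof rests on an inequality valid for all real functions on the cube. It bounds Fourier entropy by a weighted sum of the influences of products of a function with its own translates. For a threshold function, the gradients at the points occurring in one product span a space of small dimension. Their pivotal coordinates therefore overlap, and the sum converges geometrically.
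\end{abstract}
\maketitle

\section{Introduction}

Give the cube $\bits^n$ the uniform measure, and expand $f:\bits^n\to\bits$ as $f=\sum_S\wh f(S)\chi_S$ in the characters $\chi_S(x)=\prod_{i\in S}x_i$. The \emph{Fourier entropy} and the \emph{total influence} of $f$ are
\[
 \HH(f)=\sum_{S\subseteq[n]}\wh f(S)^2\ln\frac1{\wh f(S)^2},
 \qquad
 \I(f)=\sum_{S\subseteq[n]}|S|\,\wh f(S)^2 .
\]
Friedgut and Kalai \cite{FK96} conjectured that the ratio $\HH(f)/\I(f)$ is bounded over all nonconstant Boolean functions. This is the Fourier entropy--influence (FEI) conjecture. Throughout, entropies are in natural units, and $C$ is an absolute constant whose value may change from line to line.

A \emph{polynomial threshold function of degree $d$} is a function
\[
 f(x)=\sgn p(x),
\]
where $p$ is a real polynomial of degree at most $d$, $d\ge1$, and $\sgn0=1$. We always take $p$ to be multilinear. After adding a small positive constant, we may also assume that $p$ has no zero on the cube.

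\begin{mainthm}\label{thm:A}
Every polynomial threshold function $f$ of degree $d$ satisfies
\[
 \HH(f)\le Cd\,\I(f).
\]
\end{mainthm}

Thus the conjecture holds in each fixed degree. Nothing is assumed about the number of variables, the coefficients of $p$, or the mean of $f$. Theorem~\ref{thm:A} is the case $k=1$ of a bound for sets defined by several polynomial inequalities.

\begin{mainthm}\label{thm:B}
If $f$ is any Boolean function of $k$ polynomial threshold functions of degree $d$ on $\bits^n$, then
\[
 \HH(f)\le C(d+\ln k)\,\I(f).
\]
\end{mainthm}

Apart from standard inequalities on the cube, the proof uses one external result, a bound on the noise sensitivity of polynomial threshold functions. The stated constants come from the recent proof of the asymptotic Gotsman--Linial conjecture \cite{OAI26}. With Kane's earlier theorem \cite{Kane14} in its place, the same argument gives the factor $C(d^2\ln(2d)+\ln k)$. The conclusion for fixed degree therefore does not depend on \cite{OAI26}.

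\subsection{Earlier work}

The closest result is due to Shmalo \cite{Shmalo26}, who proved both theorems for $d=1$, with explicit constants. That proof ranks the coordinates of a halfspace by their weights and uses the antichain structure of its pivotal sets. In degree two or more the function need not be unate, and the relative importance of two coordinates depends on the input.

Chakraborty, Kulkarni, Lokam and Saurabh \cite{CKLS16} bounded the Fourier entropy of polynomial threshold functions by a sublinear power of $n$. Chakraborty, Karmalkar, Kundu, Lokam and Saurabh \cite{CKKLS18} established the conjecture for random halfspaces. They asked for an extension to random polynomial threshold functions, and remarked that their methods did not seem to reach degree two. Theorem~\ref{thm:A} answers this question with no randomness assumption. Other known cases include symmetric functions and read-once decision trees \cite{OWZ11}, and read-once formulas \cite{OT13,CKLS16}.

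For general Boolean functions, Kelman, Kindler, Lifshitz, Minzer and Safra \cite{KKLMS20} proved that $\HH(f)\le C\sum_S|S|\ln(1+|S|)\wh f(S)^2$. Han \cite{Han25} proved that $\HH(f)\le C\sum_i\Inf_i(f)\ln(e/\Inf_i(f))$, where $\Inf_i(f)$ is the influence of coordinate $i$. Both bounds exceed $\I(f)$ by a factor of order $\ln n$ already for majority. Gonz\'alez, MacManus and Pereyra \cite{GMP26} study the behaviour of Fourier entropy under restrictions. Paraashar and Saurabh \cite{PS26} bound it in terms of approximate spectral norm and unambiguous certificates.

The noise sensitivity of polynomial threshold functions goes back to a question of Gotsman and Linial \cite{GL94}. The first dimension-free bounds in every degree appear in \cite{DRST14,HKM14}.

\subsection{The argument}

The spectrum of the product $g(x)g(ax)$, averaged over the translation $a$, is the law of the symmetric difference of two independent spectral samples of $g$. That difference has twice the entropy of one sample, up to an error of the order of the influence. Splitting the coordinates into a few blocks and fixing the variables outside each block has a cost of the same order. We iterate these two operations, choosing blocks on which $a$ is constant. The result is a bound
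\[
 \HH(g)\le20\sum_{s\ge0}e_s(g),
\]
where $e_s(g)$ is the influence per factor in products of $2^s$ copies of $g$. The sequence $e_s(g)$ never increases. It decays when different factors have the same pivotal coordinates, since a coordinate contributes at most $1$ to the influence of a product.

The $2^s$ points at which the factors are evaluated differ only by the signs of $2s+1$ blocks of coordinates. The gradients of a polynomial of degree $d$ at these points therefore span a space of dimension at most $(2s+2)^d$. The large coordinates of a few of the gradients then cover the large coordinates of all of them.

We apply this to the dyadic frequency pieces of $f$. Noise stability shows that the coordinates which matter to a piece are large coordinates of the gradient at a nearby point, up to a summable error.

Several ingredients have a history. The identity for the spectrum of a product underlies Bell sampling \cite{Mon17,GNW21}, and the multiplication by translates is Weyl differencing. Entropy comparisons between a random variable and a sum of independent copies are central to \cite{GGMT25}. Lemma~\ref{lem:restriction} is an entropy form of the splitting step used in \cite{KKLMS20} and in proofs of Bohnenblust--Hille inequalities \cite{BPS14}. Lemma~\ref{lem:spanner} uses a basis of maximal volume, as in Auerbach's lemma and the barycentric spanners of \cite{AK08}. Lemma~\ref{lem:rank} is related to the comparisons between a polynomial and its gradient in \cite{Kane14,KKL17}.

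\section{Preliminaries on spectra and entropy}\label{sec:prelim}

We need entropy and influence for real functions. For a nonzero $g:\bits^n\to\R$, the \emph{spectral sample} $\cS$ has law $\P(\cS=S)=\wh g(S)^2/\|g\|_2^2$. Writing $H$ for Shannon entropy, put
\[
 \HH(g)=H(\cS),\qquad \I(g)=\E|\cS|,\qquad
 \Inf_i(g)=\P(i\in\cS)=\frac{\|\partial_ig\|_2^2}{\|g\|_2^2}.
\]
Here $\partial_ig=(g|_{x_i=1}-g|_{x_i=-1})/2$. Let $\nu_g$ be the probability measure on the cube proportional to $g^2$.

Points of the cube are multiplied coordinatewise, and $x^{\oplus i}$ is $x$ with coordinate $i$ negated. The operator $\E_V$ averages over the coordinates in $V$. For $B\subseteq[n]$, the restriction $g|_{B,x}$ is the function $v\mapsto g(v,x_{B^c})$ on $\bits^B$. A nonzero function of no variables has entropy and influence zero. To \emph{resample at rate $t$} is to replace each coordinate, independently with probability $t$, by a fresh uniform sign. The noise operator $T_\rho$ averages over resampling at rate $1-\rho$, and multiplies $\wh g(S)$ by $\rho^{|S|}$.

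We use three known inequalities. The logarithmic Sobolev inequality \cite[Chapter~10]{OD14} states that
\begin{equation}\label{eq:lsi}
 \E[g^2\ln g^2]-\|g\|_2^2\ln\|g\|_2^2\le2\sum_i\|\partial_ig\|_2^2 .
\end{equation}
Bonami's inequality $\|p\|_4^4\le9^d\|p\|_2^4$ and the Paley--Zygmund inequality \cite[Chapter~9]{OD14} give
\begin{equation}\label{eq:pz}
 \P\bigl(|p|\ge\tfrac12\|p\|_2\bigr)\ge\tfrac9{16}\,9^{-d}
 \qquad(\deg p\le d).
\end{equation}
Finally, the spectral sample of a Boolean function $f$ satisfies
\begin{equation}\label{eq:level}
 H(|\cS|)\le3\,\I(f);
\end{equation}
see \cite[Theorem~5]{OWZ11}, or \cite[Lemma~2.1]{Shmalo26} for a smaller constant.

\begin{lemma}[Restriction]\label{lem:restriction}
If $\cS$ is the spectral sample of $g$ and $B\subseteq[n]$, then
\[
 H(\cS\cap B)\le\E_{x\sim\nu_g}\HH(g|_{B,x})+2\,\E|\cS\setminus B|.
\]
\end{lemma}
\begin{proof}
Assume $\|g\|_2=1$ and write $g(v,z)=\sum_{T\subseteq B}c_T(z)\chi_T(v)$, where $z\in\bits^{B^c}$. Then
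\[
 \|c_T\|_2^2=\P(\cS\cap B=T),\qquad
 \sum_T\sum_{i\notin B}\|\partial_ic_T\|_2^2=\E|\cS\setminus B|.
\]
Summing \eqref{eq:lsi} over the functions $c_T$ gives
\[
 H(\cS\cap B)\le\E_z\sum_Tc_T(z)^2\ln\frac1{c_T(z)^2}+2\,\E|\cS\setminus B|,
\]
with $z$ uniform. The function $w=\sum_Tc_T^2$ is the density of $z$ under $\nu_g$. The inner sum equals $w(z)\HH(g(\cdot,z))-w(z)\ln w(z)$, and $\E[w\ln w]\ge0$ because $\E w=1$.
\end{proof}

\begin{lemma}[Two independent samples]\label{lem:sum}
If $\cS$ and $\cS'$ are independent random subsets of $[n]$ with the same law, then
\[
 H(\cS\symdiff\cS')\ge2H(\cS)-4\,\E|\cS|.
\]
\end{lemma}
\begin{proof}
Put $\mathcal U=\cS\symdiff\cS'$, and let $\cS_i,\mathcal U_i$ be the membership indicators of $i$. The chain rule gives
\[
 2H(\cS)-H(\mathcal U)=H(\cS\mid\mathcal U)\le\sum_iH(\cS_i\mid\mathcal U_i).
\]
By Jensen's inequality, a bit of mean $u$ has entropy at most $2\ln(\sqrt u+\sqrt{1-u})\le2\sqrt{u(1-u)}$. Let $q=\P(i\in\cS)$. The two outcomes with $\mathcal U_i=0$ have probabilities $q^2$ and $(1-q)^2$, and the two with $\mathcal U_i=1$ each have probability $q(1-q)$. Each value of $\mathcal U_i$ therefore contributes at most $2q(1-q)$ to $H(\cS_i\mid\mathcal U_i)$.
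\end{proof}

\section{A tree of products}\label{sec:tree}

The results of this section hold for every nonzero real function on a cube.

\subsection{One step}

Let $g$ be defined on $\bits^B$, and fix $\xi\in\bits^B$. Draw $u,u'$ independently from $\nu_g$, and put
\[
 a=uu',\qquad G_a(v)=g(v)g(av).
\]
For signs $\eps,\eta\in\bits$, define
\begin{equation}\label{eq:children}
 B_{\eps,\eta}=\{i\in B:\ \Inf_i(g)\le\tfrac1{16},\ a_i=\eps,\ \xi_i=\eta\},
 \qquad
 g_{\eps,\eta}=G_a|_{B_{\eps,\eta},u}.
\end{equation}
These four functions are nonzero, since $G_a(u)=g(u)g(u')\ne0$. Conditional on $a$, the point $u$ has law $\nu_{G_a}$.

\begin{lemma}\label{lem:step}
With this notation,
\[
 2\HH(g)\le\sum_{\eps,\eta}\E\,\HH(g_{\eps,\eta})+40\,\I(g).
\]
\end{lemma}
\begin{proof}
Regard the product as a function of both $v$ and $a$:
\[
 G(v,a)=g(v)g(av)=\sum_{S,S'}\wh g(S)\wh g(S')\chi_{S\symdiff S'}(v)\chi_{S'}(a).
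\]
Its spectral sample is $(\cS\symdiff\cS',\cS')$, where $\cS,\cS'$ are independent spectral samples of $g$. The measure $\nu_G$ is the law of $(u,uu')$. Lemma~\ref{lem:sum}, followed by Lemma~\ref{lem:restriction} for $G$, gives
\[
 2\HH(g)\le H(\cS\symdiff\cS')+4\I(g)\le\E\,\HH(G_a)+6\I(g).
\]
The density of $a$ is $\|G_a\|_2^2/\|G\|_2^2$, so Parseval's identity also gives
\[
 \E\,\I(G_a)=\E|\cS\symdiff\cS'|\le2\I(g).
\]
Now fix $a$. At most $16\I(g)$ coordinates lie outside the four blocks, and each contributes entropy at most $\ln2$. Subadditivity of entropy and Lemma~\ref{lem:restriction} for each block yield
\[
 \HH(G_a)\le16\I(g)+\sum_{\eps,\eta}\E[\HH(g_{\eps,\eta})\mid a]+8\I(G_a).
\]
The total coefficient of $\I(g)$ is at most $6+16+16\le40$.
\end{proof}

\subsection{Iteration}

Let $g$ be defined on $\bits^n$, and let $\xi=(\xi^1,\xi^2,\ldots)$ be a sequence of independent uniform points of $\bits^n$. We build a random tree in which each node $N$ carries a block $B_N\subseteq[n]$ and a function $g_N$ on $\bits^{B_N}$. The root carries $[n]$ and $g$. A node of generation $s$ receives four children by \eqref{eq:children}, applied to $g_N$ with the signs $\xi^{s+1}$ and fresh samples $u,u'$. Let $\cG_s$ be the set of the $4^s$ nodes of generation $s$. Their blocks are pairwise disjoint, and some may be empty. Put
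\begin{equation}\label{eq:es}
 e_s(g)=2^{-s}\,\E\sum_{N\in\cG_s}\I(g_N).
\end{equation}
In particular $e_0(g)=\I(g)$.

\begin{theorem}\label{thm:tree}
Every nonzero $g:\bits^n\to\R$ satisfies
\[
 \HH(g)\le20\sum_{s\ge0}e_s(g).
\]
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:step} at all nodes of generations $0,\ldots,t-1$. This gives
\[
 \HH(g)\le20\sum_{s<t}e_s(g)+2^{-t}\,\E\sum_{N\in\cG_t}\HH(g_N).
\]
Since the blocks are disjoint, the last term is at most $2^{-t}n\ln2$. Let $t\to\infty$.
\end{proof}

For $N\in\cG_s$, the function $g_N$ is a product of $2^s$ copies of $g$:
\begin{equation}\label{eq:product}
 g_N(v)=\prod_{\omega=1}^{2^s}g(X_N^\omega(v)),
 \qquad X_N^\omega(v)=(\zeta_\omega v,z^\omega),
\end{equation}
with $\zeta_\omega\in\bits$ and $z^\omega\in\bits^{[n]\setminus B_N}$. At the root we use the identity map. For the child of $N$ with block $B'=B_{\eps,\eta}$ we use the maps
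\begin{equation}\label{eq:maps}
 v\mapsto X_N^\omega(v,u_{B_N\setminus B'}),
 \qquad
 v\mapsto X_N^\omega(\eps v,u'_{B_N\setminus B'}).
\end{equation}

The \emph{points} of $N$ are the random points $x_N^\omega=X_N^\omega(v)$, where a single $v$ is drawn from $\nu_{g_N}$. They can be sampled in a way that is convenient for induction. Given $N$ and $\xi$, the child $N'$ with block $B'$ is determined by $a$ and $u_{B_N\setminus B'}$. Conditional on these data, $u_{B'}$ has law $\nu_{g_{N'}}$. In computing an expectation for $N'$, we may therefore take
\begin{equation}\label{eq:sampling}
 v=u_{B'},\quad\text{so that the points of $N'$ are the $X_N^\omega(u)$ together with the $X_N^\omega(u')$.}
\end{equation}

\begin{lemma}[The points of a node]\label{lem:points}
Let $\varphi\ge0$ be a function on $\bits^n$, and let $i\ne i'$ be coordinates.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every value of $\xi$,
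\[
 \E\Bigl[\sum_{N\in\cG_s}\one[i\in B_N]\sum_\omega\varphi(x_N^\omega)\Bigm|\xi\Bigr]\le2^s\,\E_{\nu_g}\varphi .
\]
\item On averaging over $\xi$ as well,
\[
 \E\sum_{N\in\cG_s}\one[i,i'\in B_N]\sum_\omega\varphi(x_N^\omega)\le(3/4)^s\,\E_{\nu_g}\varphi .
\]
\item For each $N\in\cG_s$ there is a partition of $[n]$ into at most $2s+1$ classes such that any two points of $N$ differ by negating a union of classes.
\end{enumerate}
\end{lemma}
\begin{proof}
At most one child of $N$ contains $i$, and each of $u,u'$ has law $\nu_{g_N}$. By \eqref{eq:sampling}, the left side of (a) at most doubles from one generation to the next.

For (b), suppose that $i,i'\in B_N$. If $\Inf_i(g_N)>1/16$, no child contains $i$. Otherwise, the identity $\partial_i(g_N^2)=2(\E_{\{i\}}g_N)(\partial_ig_N)$ gives
\[
 \bigl|\E[u_i'u_{i'}'\mid N]\bigr|
 \le\frac{\|\partial_i(g_N^2)\|_1}{\|g_N\|_2^2}
 \le2\sqrt{\Inf_i(g_N)}\le\frac12 .
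\]
Hence $\P(a_i=a_{i'}\mid N,u)\le3/4$. Independently, $\xi_i^{s+1}=\xi_{i'}^{s+1}$ with probability $1/2$. Given $N$ and $u$, the two coordinates thus enter the same child with probability at most $3/8$. The same holds given $N$ and $u'$. By \eqref{eq:sampling}, each generation multiplies the left side of (b) by at most $2\cdot3/8$.

For (c), we show by induction that $B_N$ can be taken as one class, with at most $2s$ classes outside it. In passing to a child, keep the classes outside $B_N$, use $B'$ as a class, and split $B_N\setminus B'$ in two according to the value of $a_i$. Since $u'=au$, the maps \eqref{eq:maps} have the required property.
\end{proof}

\subsection{Localizing the influence}

The next lemma separates the edges in each direction into two sets. One set is charged once for every factor of the product. The other is charged once for the whole product.

\begin{lemma}\label{lem:local}
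The sequence $e_s(g)$ is nonincreasing. Moreover, for each $i$ let $A_i\subseteq\bits^n$ be invariant under $x\mapsto x^{\oplus i}$; these sets may depend on $\xi$. Then
\begin{equation}\label{eq:local}
 e_s(g)\le\E\sum_i\frac{\|\one_{A_i^c}\partial_ig\|_2^2}{\|g\|_2^2}
 +2^{-s}\,\E\sum_{N\in\cG_s}\#\{i\in B_N:\ x_N^\omega\in A_i\text{ for some }\omega\}.
\end{equation}
\end{lemma}
\begin{proof}
For real $(b,c)\ne(0,0)$, put
\[
 \kappa(b,c)=\frac{(b-c)^2}{2(b^2+c^2)}\in[0,1].
\]
If $h$ is a nonzero function on a cube and $Z$ is invariant under flipping coordinate $i$, summation over the edges in direction $i$ gives
\begin{equation}\label{eq:kappa}
 \frac{\|\one_Z\partial_ih\|_2^2}{\|h\|_2^2}
 =\E_{v\sim\nu_h}\bigl[\one_Z(v)\,\kappa(h(v),h(v^{\oplus i}))\bigr].
\end{equation}

Fix $\xi$ and $i$. For a node with $i\in B_N$, let $Z_N$ be the set of $v$ for which no $X_N^\omega(v)$ lies in $A_i$. This set is invariant under flipping $i$. Put
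\[
 Y(N)=\frac{\|\one_{Z_N}\partial_ig_N\|_2^2}{\|g_N\|_2^2},
\]
and put $Y(N)=0$ if $i\notin B_N$. By \eqref{eq:sampling} and \eqref{eq:kappa}, the expected sum of $Y$ over the children of a node $N$ with $i\in B_N$ is at most
\begin{equation}\label{eq:childY}
 \E\Bigl[\one_{Z_N}(u)\one_{Z_N}(u')\,
 \kappa\bigl(g_N(u)g_N(u'),\,g_N(u^{\oplus i})g_N(u'^{\oplus i})\bigr)\Bigm|N\Bigr].
\end{equation}
Condition on the two edges in direction $i$ that contain $u$ and $u'$. Let $(b,c)$ and $(b',c')$ be the values of $g_N$ on them, and put $\kappa_1=\kappa(b,c)$ and $\kappa_2=\kappa(b',c')$. The indicators are now constant. The conditional mean of the remaining factor is
\[
 \frac{(bb'-cc')^2+(bc'-cb')^2}{2(b^2+c^2)(b'^2+c'^2)}
 =\kappa_1+\kappa_2-2\kappa_1\kappa_2\le\kappa_1+\kappa_2 .
\]
Thus \eqref{eq:childY} is at most $2Y(N)$.

Taking every $A_i$ empty and summing over $i$ proves $e_{s+1}(g)\le e_s(g)$. For general $A_i$, induction gives
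\[
 \E\Bigl[\sum_{N\in\cG_s}Y(N)\Bigm|\xi\Bigr]\le2^s\,\frac{\|\one_{A_i^c}\partial_ig\|_2^2}{\|g\|_2^2}.
\]
Since $\kappa\le1$, identity \eqref{eq:kappa} also shows that $\Inf_i(g_N)\le Y(N)+\nu_{g_N}(Z_N^c)$ for $i\in B_N$. Summing over $N$ and $i$ proves \eqref{eq:local}.
\end{proof}

For $\theta>0$, the contribution of the small derivatives of $g$ will be denoted by
\[
 \sigma_\theta(g)=\sum_i\E\bigl[(\partial_ig)^2\,\one[|\partial_ig|<\theta]\bigr].
\]
Once the blocks are small enough, the large derivatives can be predicted from the variables that have already been fixed. This controls the late generations.

\begin{lemma}[Late generations]\label{lem:late}
If $\|g\|_\infty\le2$, then for every integer $\ell\ge0$ and every $\theta>0$,
\[
 \|g\|_2^2\,e_{2\ell}(g)\le\sigma_\theta(g)
 +2^{-\ell}\sum_S\bigl(4|S|^2+16\,\theta^{-2}|S|\bigr)\wh g(S)^2 .
\]
\end{lemma}
\begin{proof}
Let $U_i=\{i':\xi_{i'}^t=\xi_i^t\text{ for }1\le t\le\ell\}$. It contains $i$, and it contains any other given coordinate with probability $2^{-\ell}$. Apply Lemma~\ref{lem:local} with $s=2\ell$ and
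\[
 A_i=\{x:\ |\E_{U_i}\partial_ig(x)|\ge\theta/2\}.
\]
At a point outside $A_i$ with $|\partial_ig|\ge\theta$, we have $|\partial_ig|\le2|\partial_ig-\E_{U_i}\partial_ig|$. Consequently
\[
 \E\sum_i\|\one_{A_i^c}\partial_ig\|_2^2
 \le\sigma_\theta(g)+4\sum_S\wh g(S)^2\sum_{i\in S}\P\bigl((S\setminus\{i\})\cap U_i\ne\varnothing\bigr)
 \le\sigma_\theta(g)+4\cdot2^{-\ell}\sum_S|S|^2\wh g(S)^2 .
\]

For the second term of \eqref{eq:local}, suppose that $N\in\cG_{2\ell}$ has $i\in B_N$, and let $N_0\in\cG_\ell$ be its ancestor. Then $B_{N_0}\subseteq U_i$, so membership in $A_i$ depends only on the coordinates outside $B_{N_0}$. On those coordinates, every point of $N$ agrees with some point of $N_0$. Also, $N$ is the only node of $\cG_{2\ell}$ whose block contains $i$. Given $\xi$, Lemma~\ref{lem:points}(a) therefore bounds the contribution of $i$ by $2^{-2\ell}\cdot2^\ell\nu_g(A_i)$. Finally, by Chebyshev's inequality,
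\[
 \|g\|_2^2\,\nu_g(A_i)\le4\,\P(A_i)\le16\,\theta^{-2}\|\partial_ig\|_2^2 .\qedhere
\]
\end{proof}

\section{Polynomial maps on the tree}\label{sec:maps}

For $w\in\R^n$ and $r\ge1$, define
\[
 \Top_r(w)=\Bigl\{i:\ w_i\ne0,\ \ \sum_{i'=1}^n\min\{1,w_{i'}^2/w_i^2\}\le r\Bigr\}.
\]
The sum is a smoothed rank of $|w_i|$ among the coordinates of $w$. It does not change when $w$ is rescaled, which matters because the gradients of one polynomial can have very different sizes at different points.

Fix an integer $m\ge1$. If $\Top_r(w)$ is nonempty, let $\tau(w)$ be the least value of $|w_i|$ on it, and put
\[
 \Wide_{r,m}(w)=\{i:\ |w_i|\ge\tau(w)/m\}.
\]
Otherwise put $\Wide_{r,m}(w)=\varnothing$.

\begin{lemma}\label{lem:spanner}
Every $w$ satisfies $|\Wide_{r,m}(w)|\le m^2r$. If a finite family of vectors spans a space of dimension at most $m$, then it has at most $m$ members whose sets $\Wide_{r,m}$ together cover $\Top_r(w)$ for every $w$ in the family.
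\end{lemma}
\begin{proof}
We have $\sum_i\min\{1,w_i^2/\tau(w)^2\}\le r$, and each element of $\Wide_{r,m}(w)$ contributes at least $m^{-2}$. This proves the first claim.

For the second, discard the vectors with $\Top_r(w)=\varnothing$ and rescale the others so that $\tau(w)=1$. Among them, choose a basis of their span of maximal volume. By Cramer's rule, each remaining vector is a combination of the basis vectors with coefficients in $[-1,1]$. If $i\in\Top_r(w)$, then $|w_i|\ge1$. Some basis vector therefore has $i$th coordinate at least $1/m$ in absolute value.
\end{proof}

Each point of a node has at most $r$ top coordinates, so the left side of the next estimate is at most $r$ for any map $Q$, by Lemma~\ref{lem:points}(a). For a polynomial map it decays exponentially.

\begin{proposition}[Overlap of the top coordinates]\label{prop:overlap}
Let $g$ be any nonzero function on $\bits^n$. Let $Q:\bits^n\to\R^n$ have coordinates that are polynomials of degree at most $d$. If $r\ge4^s$, then in the tree of $g$,
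\[
 2^{-s}\,\E\sum_{N\in\cG_s}\Bigl|B_N\cap\bigcup_\omega\Top_r(Q(x_N^\omega))\Bigr|
 \le2\cdot10^{6d}\,2^{-s/9}\,r .
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:points}(c), the points of a node are obtained from one of them by choosing at most $2s+1$ signs. As a function of those signs, $Q$ is a vector-valued multilinear polynomial of degree at most $d$. The vectors $Q(x_N^\omega)$ therefore span a space of dimension at most
\[
 m=\sum_{l\le d}\binom{2s+1}l\le100^d\,(1.01)^{2s+1}.
\]
Put $R=m^2r$ and $n_{N,\omega}=|B_N\cap\Wide_{r,m}(Q(x_N^\omega))|$. By Lemma~\ref{lem:spanner}, the summand belonging to $N$ is at most $m\max_\omega n_{N,\omega}$.

Expand $n_{N,\omega}^2$ as a sum over pairs $(i,i')$. Apply Lemma~\ref{lem:points} with $\varphi(x)=\one[i,i'\in\Wide_{r,m}(Q(x))]$, using part (a) when $i=i'$ and part (b) otherwise. This gives
\[
 \E\sum_{N\in\cG_s}\sum_\omega n_{N,\omega}^2\le2^sR+(3/4)^sR^2\le2\,(3/4)^sR^2,
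\]
where the last step uses $R\ge4^s$. There are $4^s$ nodes, so the Cauchy--Schwarz inequality yields
\[
 2^{-s}\,\E\sum_{N\in\cG_s}m\max_\omega n_{N,\omega}\le\sqrt2\,m^3\,(3/4)^{s/2}\,r .
\]
The proposition follows because $1.01^6\sqrt{3/4}<0.92<2^{-1/9}$ and $\sqrt2\cdot1.01^3<2$.
\end{proof}

\section{Pivotal sets of polynomial threshold functions}\label{sec:pivotal}

\subsection{Noise stability}

Let $K_d\ge1$ be the least constant such that every polynomial threshold function $h$ of degree $d$, in any dimension, satisfies
\begin{equation}\label{eq:Kd}
 \P\bigl(h(x)\ne h(x')\bigr)\le K_d\,\delta^{1/4}\qquad(0<\delta\le1),
\end{equation}
where $x$ is uniform and $x'$ is obtained from it by resampling at rate $\delta$.

Suppose that all such functions of $m$ variables have total influence at most $a(m)$. The class is closed under negating and identifying variables, so the probability in \eqref{eq:Kd} is at most $a(m)/m$ for $m=\lfloor2/\delta\rfloor$; see \cite[Theorem~5.35]{OD14}. Kane \cite{Kane14} proved that one may take $a(m)=\sqrt m\,(\ln(2m))^{Cd\ln(2d)}\,2^{Cd^2\ln(2d)}$ for $m\ge2$. By \cite{OAI26} one may take $a(m)=8d\sqrt m$. These two results give, respectively,
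\begin{equation}\label{eq:Kbounds}
 \ln K_d\le Cd^2\ln(2d),\qquad K_d\le8d .
\end{equation}

We use \eqref{eq:Kd} in the following form. Suppose that $\one_A$ is a function of $2k$ polynomial threshold functions of degree $d$. Let $W$ contain each coordinate independently with probability $\delta$, and put $M=\E_W\one_A(x)$ for uniform $x$. Then
\begin{equation}\label{eq:stable}
 \E[M(1-M)]=\tfrac12\P\bigl(\one_A(x)\ne\one_A(x')\bigr)\le kK_d\,\delta^{1/4}.
\end{equation}
The same estimate holds inside every subcube, because restrictions do not increase degree. For the rest of the paper we fix $d,k\ge1$ and put
\[
 \Gamma=9^dkK_d .
\]

\subsection{Pivotal coordinates have small rank}

Write $\nabla p=(\partial_1p,\ldots,\partial_np)$, and let $\Piv_i(h)=\{y:h(y)\ne h(y^{\oplus i})\}$. If $y\in\Piv_i(\sgn p)$, then $p(y)$ and $p(y^{\oplus i})$ have opposite signs, so
\begin{equation}\label{eq:pivot}
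 |p(y)|\le2|\partial_ip(y)|.
\end{equation}
This alone does not compare $\partial_ip(y)$ with the other derivatives. Such a comparison becomes possible when $i$ is pivotal on a substantial part of a neighbourhood.

\begin{lemma}\label{lem:rank}
Let $\deg p\le d$, let $x\in\bits^n$, and let $0<t,\theta\le1$. Obtain $y$ from $x$ by resampling at rate $t$, and suppose that $\P(y\in\Piv_i(\sgn p))\ge\theta$. Then
\[
 \P\bigl(i\in\Top_r(\nabla p(y))\bigr)\ge\frac{\theta}{32\cdot9^d}
 \qquad\text{for every }r\ge\frac{2^{21}\Gamma^6}{\theta^5t}.
\]
\end{lemma}
\begin{proof}
Put $A=\Piv_i(\sgn p)$ and
\[
 \gamma=\frac{9^{-d}}4,\qquad \delta=\Bigl(\frac{\gamma\theta}{2K_d}\Bigr)^4 .
\]
Since $d\le\Gamma$, $1/\gamma\le4\Gamma$ and $1/\delta\le(8\Gamma/\theta)^4$, the assumption on $r$ implies
\begin{equation}\label{eq:rchoice}
 r\ge\frac{128d}{\gamma\theta\delta t}.
\end{equation}
Let $V$ be the set of resampled coordinates, and form $W\subseteq V$ by keeping each element with probability $\delta$. Conditional on $V$, $W$ and $y_{W^c}$, the point $y$ is uniform on a subcube with free coordinates $W$. Let $M$ be the density of $A$ in this subcube.

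The set $A$ is defined by two threshold functions. Applying \eqref{eq:stable} in the subcube through $x$ with free coordinates $V$ gives $\E[M(1-M)]\le K_d\delta^{1/4}=\gamma\theta/2$. Hence $\E[M\one[M<1-\gamma]]\le\theta/2$. Since $\E M\ge\theta$,
\[
 \P(M\ge1-\gamma)\ge\theta/2 .
\]

Consider a subcube with $M\ge1-\gamma$, and let $\lambda>0$ be the $L^2$ norm of $p$ on it. By \eqref{eq:pz}, at least a fraction $2\gamma$ of its points have $|p|\ge\lambda/2$. At least a fraction $\gamma$ have this property and lie in $A$. At those points $|\partial_ip|\ge\lambda/4$, by \eqref{eq:pivot}. On the other hand, the mean of $\sum_{i'\in W}(\partial_{i'}p)^2$ on the subcube is at most $d\lambda^2$. This sum therefore exceeds $2d\lambda^2/\gamma$ on at most a fraction $\gamma/2$ of the points. It follows that the event
\[
 \mathcal E=\Bigl\{\partial_ip(y)\ne0,\ \ \sum_{i'\in W}\partial_{i'}p(y)^2\le\frac{32d}\gamma\,\partial_ip(y)^2\Bigr\}
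\]
has probability at least $\gamma\theta/4$.

It remains to pass from $W$ to all coordinates. Condition on a value of $y$ with $\partial_ip(y)\ne0$ and $i\notin\Top_r(\nabla p(y))$. The events $\{i'\in W\}$ are still independent. Each has conditional probability $\delta$ if $y_{i'}\ne x_{i'}$, and $\delta t/(2-t)$ otherwise. Both are at least $\delta t/2$. The variable
\[
 Y=\sum_{i'\in W}\min\{1,\partial_{i'}p(y)^2/\partial_ip(y)^2\}
\]
thus has conditional mean $\mu\ge r\delta t/2\ge64d/(\gamma\theta)$, by \eqref{eq:rchoice}, and conditional variance at most $\mu$. On $\mathcal E$ we have $Y\le32d/\gamma\le\mu/2$. Chebyshev's inequality gives $\P(\mathcal E\mid y)\le4/\mu\le\gamma\theta/8$. Therefore
\[
 \P\bigl(i\in\Top_r(\nabla p(y))\bigr)\ge\P(\mathcal E)-\frac{\gamma\theta}8\ge\frac{\gamma\theta}8 .\qedhere
\]
\end{proof}

\subsection{Dyadic differences}

For $j\ge-1$, put
\[
 \rho_j=\exp(-2^{-j}),\qquad t_j=1-\rho_j,\qquad\text{so that}\quad \tfrac13\,2^{-j}\le t_j\le2^{-j}.
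\]
For $j\ge0$, let $\Delta_j=T_{\rho_j}-T_{\rho_{j-1}}$. Every set satisfies $\sum_j\|\Delta_j\one_A\|_2^2\le\P(A)$. We need a version with an exponent below $2$ that is still proportional to $\P(A)$, however small this probability is.

\begin{lemma}\label{lem:dyadic}
If $\one_A$ is a function of $2k$ polynomial threshold functions of degree $d$, then
\[
 \sum_{j\ge0}\E|\Delta_j\one_A|^{3/2}\le C\,\P(A)\ln\Gamma .
\]
\end{lemma}
\begin{proof}
Give the coordinates independent uniform labels in $[0,1]$, and let $V_j$ consist of those with label at most $t_j$. Let $x$ be an independent uniform point. The variables $M_j=\E_{V_j}\one_A(x)$, $j\ge-1$, form a martingale in $[0,1]$ with mean $\mu=\P(A)$. Its filtration $\mathcal F_j$ is generated by $V_{-1},\ldots,V_j$ and the coordinates of $x$ outside $V_j$. Put $D_j=M_j-M_{j-1}$. Since $\E[D_j\mid x]=\Delta_j\one_A(x)$, it suffices by Jensen's inequality to bound $\sum_j\E|D_j|^{3/2}$.

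A variable in $[0,1]$ with mean $M$ has mean absolute deviation at most $2M(1-M)$. Also $t_{j+l}/t_j\le3\cdot2^{-l}$, so \eqref{eq:stable} applies in the subcube with free coordinates $V_j$. These two facts give, for $l\ge0$,
\begin{equation}\label{eq:increment}
 \E\bigl[|D_{j+l+1}|\bigm|\mathcal F_j\bigr]
 \le2\,\E\bigl[M_{j+l}(1-M_{j+l})\bigm|\mathcal F_j\bigr]
 \le2\min\{M_j,\ 2\Gamma\,2^{-l/4}\}.
\end{equation}

For an integer $a\ge1$, let $\tau_a$ be the first $j\ge-1$ with $M_j\ge2^{-a}$. Optional stopping gives
\[
 \E\bigl[M_{\tau_a}\one[\tau_a<\infty]\bigr]\le\mu,\qquad\P(\tau_a<\infty)\le2^a\mu .
\]
If $0\le\tau_a<\infty$, then $|D_{\tau_a}|\le M_{\tau_a}$. Using \eqref{eq:increment} at time $\tau_a$ for the later increments, we obtain
\[
 \E\sum_{j\ge0}|D_j|\,\one[j\ge\tau_a]
 \le\mu+2\mu\sum_{l\ge0}\min\{1,\ 2^{a+1}\Gamma\,2^{-l/4}\}
 \le C\mu\,(a+\ln\Gamma).
\]
If $D_j\ne0$, choose $a\ge1$ with $2^{-a}\le\max_{j'\le j}M_{j'}\le2^{1-a}$. Then $j\ge\tau_a$ and $|D_j|\le2^{1-a}$. Hence
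\[
 \sum_{j\ge0}\E|D_j|^{3/2}
 \le\sum_{a\ge1}2^{(1-a)/2}\,\E\sum_{j\ge0}|D_j|\,\one[j\ge\tau_a]
 \le C\mu\ln\Gamma .\qedhere
\]
\end{proof}

\section{Threshold functions and their Boolean combinations}\label{sec:proof}

Let $f$ be a Boolean function of $\sgn p_1,\ldots,\sgn p_k$, where each $p_l$ has degree at most $d$. We prove that
\begin{equation}\label{eq:goal}
 \HH(f)\le C\,\I(f)\ln\Gamma .
\end{equation}
Together with \eqref{eq:Kbounds}, this gives Theorems~\ref{thm:A} and~\ref{thm:B}, as well as the version based on Kane's theorem. We may assume that $f$ is not constant.

\subsection{Frequency pieces}

For $j\ge0$, put $f_j=\Delta_jf$ and $\alpha_j=\|f_j\|_2^2$. Then $\|f_j\|_\infty\le2$, $\alpha_j>0$, and
\[
 \wh{f_j}(S)=(e^{-y}-e^{-2y})\,\wh f(S),\qquad y=2^{-j}|S| .
\]
The errors below will be measured by
\[
 w_j=\sum_S\bigl(2^j+|S|+2^{-j}|S|^2\bigr)\wh{f_j}(S)^2 .
\]

\begin{lemma}\label{lem:pieces}
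For every $\theta>0$,
\begin{gather}
 \HH(f)\le3\,\I(f)+81\sum_{j\ge0}\alpha_j\HH(f_j),\label{eq:pieces}\\
 \sum_{j\ge0}w_j\le C\,\I(f),\qquad
 \sum_{j\ge0}\sigma_\theta(f_j)\le C\sqrt\theta\,\I(f)\ln\Gamma .\label{eq:sums}
\end{gather}
\end{lemma}
\begin{proof}
Let $P_j$ be the spectral law of $f_j$. On each level $|S|\in[2^j,2^{j+1})$, apply Gibbs' inequality to the conditional spectral law of $f$, with $P_j$ as the reference measure. Together with \eqref{eq:level}, this gives
\[
 \HH(f)\le3\,\I(f)+\sum_{j\ge0}\ \sum_{2^j\le|S|<2^{j+1}}\wh f(S)^2\ln\frac1{P_j(S)} .
\]
For $1\le y\le2$ we have $e^{-y}-e^{-2y}>1/9$. Thus $\wh f(S)^2\le81\alpha_jP_j(S)$ in the inner sum, and \eqref{eq:pieces} follows.

Since $e^{-y}-e^{-2y}\le ye^{-y}$, a set $S$ contributes at most $|S|\wh f(S)^2(y+y^2+y^3)e^{-2y}$ to $w_j$. The factor depending on $y$ has bounded sum along any dyadic sequence. This proves the first estimate in \eqref{eq:sums}.

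For the second, write $x_i\partial_if=\one_{A^+}-\one_{A^-}$, where $A^\pm=\{x:f(x)=\pm1,\ f(x^{\oplus i})=\mp1\}$. Each of these sets is defined by $2k$ threshold functions of degree $d$, and their probabilities add up to $\Inf_i(f)$. The operator $x_i\partial_i$ commutes with $\Delta_j$, so $|\partial_if_j|=|\Delta_j\one_{A^+}-\Delta_j\one_{A^-}|$. Now use
\[
 \sigma_\theta(f_j)\le\sqrt\theta\sum_i\E|\partial_if_j|^{3/2}
\]
and Lemma~\ref{lem:dyadic}.
\end{proof}

\subsection{Early generations}

Lemma~\ref{lem:late} controls $e_s(f_j)$ when $s$ is large compared with $j$. The opposite range is where the polynomials enter.

\begin{lemma}\label{lem:early}
If $j\ge2s$ and $0<\theta\le1$, then
\[
 \alpha_je_s(f_j)\le\sigma_\theta(f_j)+\bigl(2\theta+C\,\Gamma^{20}\theta^{-7}2^{-s/9}\bigr)w_j .
\]
\end{lemma}
\begin{proof}
We cover the large derivatives of $f_j$ by the top coordinates of a short list of polynomial maps. Put
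\[
 r=2^{28}\,\Gamma^{11}\theta^{-5}2^j,\qquad L=\lceil64\,\Gamma\theta^{-2}\rceil .
\]
For each of the $2k$ pairs $(l,t)$ with $l\in[k]$ and $t\in\{t_j,t_{j-1}\}$, draw $L$ independent points $b$ by resampling $(1,\ldots,1)$ at rate $t$. For each of them, put the map
\[
 Q(x)=(\nabla p_l)(xb)
\]
in a list $\mathcal Q$. The coordinates of these maps have degree at most $d$, and $|\mathcal Q|=2kL\le C\Gamma^2\theta^{-2}$. Say that $i$ is \emph{covered at $x$} if $i\in\Top_r(Q(x))$ for some $Q\in\mathcal Q$. Let $A_i$ be the set of $x$ such that $i$ is covered at both $x$ and $x^{\oplus i}$.

Suppose that $|\partial_if_j(x)|\ge\theta$. We have
\[
 |\partial_if_j|\le(T_{\rho_j}+T_{\rho_{j-1}})|\partial_if|,
 \qquad
 |\partial_if|\le\sum_{l=1}^k\one_{\Piv_i(\sgn p_l)} .
\]
So for some pair $(l,t)$, resampling $x$ at rate $t$ gives a point of $\Piv_i(\sgn p_l)$ with probability at least $\theta/(2k)$. The resampled point has the law of $xb$. Since $t\ge2^{-j}/3$ and $k\le\Gamma$, our choice of $r$ allows us to apply Lemma~\ref{lem:rank} with $\theta/(2k)$ in place of $\theta$. Each of the $L$ maps belonging to this pair then covers $i$ at $x$ with probability at least $\theta/(64\Gamma)$. All of them fail with probability at most $e^{-1/\theta}\le\theta$. The same reasoning applies at $x^{\oplus i}$, so $\P_{\mathcal Q}(x\notin A_i)\le2\theta$. Hence
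\[
 \E_{\mathcal Q}\sum_i\|\one_{A_i^c}\partial_if_j\|_2^2\le\sigma_\theta(f_j)+2\theta w_j .
\]

Fix a list $\mathcal Q$ for which the sum on the left obeys this bound, and apply Lemma~\ref{lem:local} to $f_j$ with the sets $A_i$. Since $r\ge2^j\ge4^s$, Proposition~\ref{prop:overlap} applies to every $Q\in\mathcal Q$. Using $10^{6d}\le\Gamma^7$, it bounds the second term of \eqref{eq:local} by
\[
 |\mathcal Q|\cdot2\cdot10^{6d}\,2^{-s/9}\,r\le C\,\Gamma^{20}\theta^{-7}2^{-s/9}\,2^j .
\]
Multiply by $\alpha_j$ and use $2^j\alpha_j\le w_j$.
\end{proof}

\subsection{Summing over the generations}

Put
\[
 E_s=\sum_{j\ge0}\alpha_je_s(f_j).
\]
By \eqref{eq:pieces} and Theorem~\ref{thm:tree},
\begin{equation}\label{eq:total}
 \HH(f)\le3\,\I(f)+1620\sum_{s\ge0}E_s .
\end{equation}
By Lemma~\ref{lem:local} the sequence $E_s$ is nonincreasing, and by \eqref{eq:sums},
\begin{equation}\label{eq:trivial}
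 E_s\le E_0\le\sum_jw_j\le C\,\I(f).
\end{equation}

Fix $s\ge0$ and take $\theta=2^{-s/72}$, so that $\theta^{-7}2^{-s/9}=\theta$. For $j\ge2s$, monotonicity and Lemma~\ref{lem:early} give
\[
 \alpha_je_{6s}(f_j)\le\alpha_je_s(f_j)\le\sigma_\theta(f_j)+C\,\Gamma^{20}\theta\,w_j .
\]
For $j<2s$, Lemma~\ref{lem:late} with $\ell=3s$ gives
\[
 \alpha_je_{6s}(f_j)\le\sigma_\theta(f_j)+\bigl(4\cdot2^{j-3s}+16\,\theta^{-2}2^{-3s}\bigr)w_j
 \le\sigma_\theta(f_j)+20\,\theta\,w_j .
\]
Sum over $j$ and use \eqref{eq:sums}. We obtain
\begin{equation}\label{eq:decay}
 E_{6s}\le C\,\Gamma^{20}\,2^{-s/144}\,\I(f).
\end{equation}
By monotonicity, \eqref{eq:trivial} and \eqref{eq:decay},
\[
 \sum_{s\ge0}E_s\le6\sum_{s\ge0}E_{6s}
 \le C\,\I(f)\sum_{s\ge0}\min\{1,\ \Gamma^{20}2^{-s/144}\}
 \le C\,\I(f)\ln\Gamma .
\]
Substituting in \eqref{eq:total} proves \eqref{eq:goal}, and with it Theorems~\ref{thm:A} and~\ref{thm:B}. \qed

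\section{Further consequences and questions}\label{sec:further}

\subsection{Large coefficients and sparse approximation}

The entropy bound implies the min-entropy form of the conjecture \cite{OWZ11} for the same classes. It also gives sparse Fourier approximations.

\begin{corollary}
Let $f$ be as in Theorem~\ref{thm:B}, and let $\Lambda=C(d+\ln k)\,\I(f)$ be the bound given there. Then $\max_S\wh f(S)^2\ge e^{-\Lambda}$. For every $0<\eps<1$, some family of at most $e^{\Lambda/\eps}$ sets carries Fourier weight at least $1-\eps$.
\end{corollary}
\begin{proof}
The nonnegative variable $\ln(1/\wh f(\cS)^2)$ has mean at most $\Lambda$, which gives the first claim. By Markov's inequality, it exceeds $\Lambda/\eps$ with probability at most $\eps$. At most $e^{\Lambda/\eps}$ sets have weight $e^{-\Lambda/\eps}$ or more.
\end{proof}

\subsection{Dependence on the parameters}

Every Boolean function is a polynomial threshold function of some degree. Theorem~\ref{thm:A} therefore bounds $\HH(f)/\I(f)$, for all $f$, by a constant times the threshold degree. Any sequence of counterexamples to the full conjecture must have threshold degree tending to infinity. The full conjecture, which amounts to removing the factor $d$, remains open.

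A natural intermediate question is whether $d$ can be replaced by $\ln(2d)$. The linear loss occurs in Proposition~\ref{prop:overlap}. A polynomial of degree $d$ can be an arbitrary function of $2s+1$ signs as long as $2s+1\le d$, so the dimension count gives nothing in the first $d/2$ generations.

The term $\ln k$ is tied directly to the general problem. With $d=1$, $k=n$ and $p_l(x)=x_l$, Theorem~\ref{thm:B} covers all Boolean functions of $n$ variables. Replacing $\ln k$ by $o(\ln k)$ would thus improve the general bound $\HH(f)\le C\,\I(f)\ln(2n)$ of \cite{OWZ11}.

\begin{thebibliography}{99}
\bibitem{AK08} B. Awerbuch and R. Kleinberg, \emph{Online linear optimization and adaptive routing}, J. Comput. System Sci. 74 (2008), 97--114.
\bibitem{BPS14} F. Bayart, D. Pellegrino and J. B. Seoane-Sep\'ulveda, \emph{The Bohr radius of the $n$-dimensional polydisk is equivalent to $\sqrt{(\log n)/n}$}, Adv. Math. 264 (2014), 726--746.
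\bibitem{CKKLS18} S. Chakraborty, S. Karmalkar, S. Kundu, S. V. Lokam and N. Saurabh, \emph{Fourier entropy-influence conjecture for random linear threshold functions}, LATIN 2018; arXiv:1903.11635.
\bibitem{CKLS16} S. Chakraborty, R. Kulkarni, S. V. Lokam and N. Saurabh, \emph{Upper bounds on Fourier entropy}, Theoret. Comput. Sci. 654 (2016), 92--112.
\bibitem{DRST14} I. Diakonikolas, P. Raghavendra, R. A. Servedio and L.-Y. Tan, \emph{Average sensitivity and noise sensitivity of polynomial threshold functions}, SIAM J. Comput. 43 (2014), 231--253.
\bibitem{FK96} E. Friedgut and G. Kalai, \emph{Every monotone graph property has a sharp threshold}, Proc. Amer. Math. Soc. 124 (1996), 2993--3002.
\bibitem{GMP26} M. J. Gonz\'alez, P. MacManus and M. C. Pereyra, \emph{Further evidence towards the Fourier entropy-influence conjecture}, arXiv:2606.00246.
\bibitem{GL94} C. Gotsman and N. Linial, \emph{Spectral properties of threshold functions}, Combinatorica 14 (1994), 35--50.
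\bibitem{GGMT25} W. T. Gowers, B. Green, F. Manners and T. Tao, \emph{On a conjecture of Marton}, Ann. of Math. 201 (2025), 515--549.
\bibitem{GNW21} D. Gross, S. Nezami and M. Walter, \emph{Schur--Weyl duality for the Clifford group with applications}, Comm. Math. Phys. 385 (2021), 1325--1393.
\bibitem{Han25} X. Han, \emph{A new bound for the Fourier-entropy-influence conjecture}, Combinatorica 45 (2025); arXiv:2312.08271.
\bibitem{HKM14} P. Harsha, A. Klivans and R. Meka, \emph{Bounding the sensitivity of polynomial threshold functions}, Theory Comput. 10 (2014), 1--26.
\bibitem{KKL17} V. Kabanets, D. M. Kane and Z. Lu, \emph{A polynomial restriction lemma with applications}, STOC 2017.
\bibitem{Kane14} D. M. Kane, \emph{The correct exponent for the Gotsman--Linial conjecture}, Comput. Complexity 23 (2014), 151--175.
\bibitem{KKLMS20} E. Kelman, G. Kindler, N. Lifshitz, D. Minzer and M. Safra, \emph{Towards a proof of the Fourier--entropy conjecture?}, Geom. Funct. Anal. 30 (2020), 1097--1138.
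\bibitem{Mon17} A. Montanaro, \emph{Learning stabilizer states by Bell sampling}, arXiv:1707.04012.
\bibitem{OD14} R. O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.
\bibitem{OT13} R. O'Donnell and L.-Y. Tan, \emph{A composition theorem for the Fourier entropy-influence conjecture}, ICALP 2013; arXiv:1304.1347.
\bibitem{OWZ11} R. O'Donnell, J. Wright and Y. Zhou, \emph{The Fourier entropy--influence conjecture for certain classes of Boolean functions}, ICALP 2011.
\bibitem{OAI26} OpenAI, \emph{Average sensitivity of polynomial threshold functions}, preprint, September 2026, \url{https://github.com/openai/math}.
\bibitem{PS26} M. Paraashar and N. Saurabh, \emph{Fourier entropy bounds via approximations}, arXiv:2611.06451.
\bibitem{Shmalo26} Y. Shmalo, \emph{Fourier entropy of threshold functions and their compositions}, arXiv:2610.16069.
\end{thebibliography}

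\end{document}
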